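\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\pr}{pr}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Lefschetz for non-Archimedean Jacobians]{A Short Proof of the Lefschetz Theorem for non-Archimedean Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W_d$ be the locus of effective divisor classes of degree $d$ in the Jacobian $J$ of a curve over an algebraically closed non-Archimedean field. We give a short proof of Shen's theorem that the pair of Berkovich spaces $(J^{an},W_d^{an})$ is $d$-connected. The new step is a direct construction of a homotopy inverse to the Abel-Jacobi map from the $d$-th symmetric product onto $W_d$, obtained by perturbing a system of linear equations. The proof uses no model theory, no Vietoris-type mapping theorem, no uniformization of $J$ and no tropical Jacobian.
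\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the Lefschetz hyperplane theorem for Berkovich analytifications of Jacobians. We work over a complete, non-trivially valued, algebraically closed non-Archimedean field $K$ of any characteristic. Consider a smooth connected projective curve $X$ over $K$, with genus $g$ and Jacobian $J$. A point $P\in X(K)$ determines Abel-Jacobi maps
\[
\alpha_n:\Sym^n(X)\longrightarrow J,\qquad D\longmapsto [D-nP],
\]
and we write $W_n$ for the image of $\alpha_n$.

\begin{maintheorem}[Shen \cite{She16}]\label{main}
If $1\leq d\leq g-1$, then $(J^{an},W_d^{an})$ is $d$-connected; that is,
\[
\pi_i(J^{an},W_d^{an})=0\quad\text{for } i\leq d.
\]
\end{maintheorem}

\noindent Consequently the restriction map $H^i(J^{an},\mathbb{Z})\to H^i(W_d^{an},\mathbb{Z})$ is bijective for $i<d$ and injective for $i=d$. The case of the theta divisor, $d=g-1$, was proposed by Payne, who also observed that the integral statement fails for ample divisors in general \cite[Examples 15 and 16]{Pay15}.

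The proof in \cite{She16}, which is the only earlier one we know, compares $W_d^{an}$ with its tropicalization. On the tropical side it uses the Abel-Jacobi theory of metric graphs \cite{MZ08}, the contractibility of tropical linear systems \cite{HMY12}, and the identification of the skeleton of $J^{an}$ with the tropical Jacobian \cite{BR15}, which rests on uniformization. On the analytic side it applies Smale's mapping theorem \cite{Sma57} to $\alpha_d^{an}$. This requires the model-theoretic results of Hrushovski and Loeser on local contractibility, CW homotopy type and change of base field \cite{HL16}, the embedding theorem of \cite{HLP14}, and a descent to a subfield with a countable dense subset. None of these ingredients is used here.

\subsection{Families of linear spaces}
Our replacement for the analytic step is the following theorem, in which $K$ need not be algebraically closed. For a coherent sheaf $\mathcal{F}$, not necessarily locally free, $\PP(\mathcal{F})$ denotes the Proj of its symmetric algebra.

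\begin{maintheorem}\label{linear}
Let $\mathcal{F}$ be a coherent sheaf on a projective $K$-scheme $V$, and suppose that $Z=\PP(\mathcal{F})$ is connected and smooth over $K$. Let $f:Z\to Y$ be the projection onto its image $Y\subset V$. Then $f^{an}:Z^{an}\to Y^{an}$ is a homotopy equivalence.
\end{maintheorem}

\noindent The fiber of $f$ over $y$ is defined by linear equations $M(y)v=0$, and the difficulty is that the rank of $M(y)$ jumps. We perturb the equations generically by an amount $t>0$. The perturbed system has a single projective solution, which depends continuously on $y$ and approaches $Z^{an}$ as $t\to0$. Since $Z$ is smooth, a neighborhood of $Z^{an}$ retracts onto it, and retracting the perturbed solution gives the homotopy inverse. Nothing has to be known about the local topology of the singular space $Y^{an}$.

\begin{remark}
Brown and Foster proved, by the minimal model program, that projective bundles over smooth projective varieties over $\mathbb{C}(\!(t)\!)$ induce homotopy equivalences \cite{BF14}. Shen treats morphisms that are projective bundles over the strata of a stratification, allowing a finite extension of $K$ \cite[\S4]{She16}. That result does not assume a smooth total space, so it is not contained in Theorem \ref{linear}. Both apply to $\alpha_n$.
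\end{remark}

\subsection{Symmetric products}
Since $W_g=J$, Theorem \ref{linear} describes $J^{an}$ as well as $W_d^{an}$. It reduces Theorem \ref{main} to a statement about the inclusion $\Sym^d(X)\subset\Sym^g(X)$, and this is why no tropical Jacobian appears. (In particular, we neither use nor reprove Shen's theorem on the tropicalization of $W_d$.) We then replace $X$ by its skeleton, a finite graph, for which the statement is elementary. The passage to the skeleton is due to Shen \cite[\S\S5--6]{She16}; see Brandt and Ulirsch \cite{BU18} for another approach. We include a condensed version of Shen's argument, starting from the same general theorem of Berkovich on polystable formal schemes.

In \S\ref{sec graph} we treat symmetric products of graphs, and in \S\ref{sec linear} we prove Theorem \ref{linear}. In \S\ref{sec skeleton} we compare the symmetric products of $X$ with those of its skeleton. These three sections are independent of one another. They are combined in \S\ref{sec final} to prove Theorem \ref{main}.

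\section{Lefschetz for Symmetric Products of Graphs}\label{sec graph}

Let $\Gamma$ be a finite connected graph with a basepoint $p$. We write the points of $\Sym^n(\Gamma)=\Gamma^n/S_n$ as sums of $n$ points, and embed $\Sym^{n-1}(\Gamma)$ in $\Sym^n(\Gamma)$ by adding $p$. The next proposition is known, and much more is proved in \cite{Ong03,KS06}. We give a direct argument.

\begin{proposition}\label{graph}
For $1\leq d<g$, the pair $(\Sym^g(\Gamma),\Sym^d(\Gamma))$ is $d$-connected.
\end{proposition}

\begin{proof}
It suffices to show that $(\Sym^n(\Gamma),\Sym^{n-1}(\Gamma))$ is $(n-1)$-connected for all $n\geq2$. Pointed homotopy equivalences of graphs induce homotopy equivalences of these pairs. We may therefore assume that $\Gamma$ is a wedge of $b$ circles at $p$, each parametrized by $[0,1]$.

Put $\Sigma_k=\{0\leq t_1\leq\cdots\leq t_k\leq1\}$. For each decomposition $n=n_1+\cdots+n_b$, the polytope $Q=\Sigma_{n_1}\times\cdots\times\Sigma_{n_b}$ parametrizes sums with $n_j$ points on the $j$-th circle. Such a sum contains $p$ exactly on the union $Q'$ of the facets where some coordinate is $0$ or $1$. Each sum not containing $p$ comes from a unique point of a unique $Q\setminus Q'$. All these spaces are compact Hausdorff, so $\Sym^n(\Gamma)$ is obtained from $\Sym^{n-1}(\Gamma)$ by attaching each $Q$ along $Q'$.

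If all $n_j\leq1$, then $Q$ is an $n$-cube and $Q'$ is its boundary. Otherwise, say $n_1\geq2$, and move the first factor linearly to the point $c=(0,\dots,0,1)\in\Sigma_{n_1}$. This homotopy preserves each of the facets forming $Q'$, and it ends in the convex set $\{c\}\times\prod_{j>1}\Sigma_{n_j}\subset Q'$. Hence $Q'$ is a contractible subcomplex of $Q$, and so a strong deformation retract of $Q$. Thus $\Sym^n(\Gamma)$ strongly deformation retracts onto a subspace obtained from $\Sym^{n-1}(\Gamma)$ by attaching $n$-cells, which proves the claim.
\end{proof}

\section{Analytification of Families of Linear Spaces}\label{sec linear}

In this section $K$ need not be algebraically closed. The norm $\|v\|$ of a vector is the largest absolute value of its coordinates.

\subsection{Generic parameters}\label{sec generic}
Let $V$ be a $K$-scheme of finite type. A point $x\in V(L)$ over a valued extension $L$ of $K$ represents a point of $V^{an}$, and every point of $V^{an}$ is represented over its completed residue field. Given $r\in\RR_{\geq0}^m$, we call a tuple $T=(T_1,\dots,T_m)$ in a valued extension of $L$ \textbf{generic of radius $r$} over $L$ if
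\begin{equation}\label{gauss}
\Big|\sum_I c_IT^I\Big|=\max_I|c_I|\,r^I
\end{equation}
for all polynomials with coefficients $c_I\in L$. Such tuples exist because Gauss seminorms are multiplicative. An entry of radius $0$ is zero. If all radii are positive, no non-zero polynomial over $L$ vanishes at $T$.

By \eqref{gauss}, the rule $(x,r)\mapsto(x,T)$ gives a well-defined continuous map
\[
\gamma:V^{an}\times\RR_{\geq0}^m\longrightarrow(V\times\Aff^m)^{an}.
\]
We will obtain continuous maps by composing $\gamma$ with analytifications of morphisms defined on open subschemes of $V\times\Aff^m$. This way of making homotopies goes back to Berkovich \cite[\S6.1]{Ber90}.

\begin{lemma}\label{isometry}
Let $E\subset L^q$ be a subspace of dimension at most $n$. Let $A$ be an $n\times q$ matrix over a valued extension $L'$ of $L$ whose entries are generic of radius $1$ over $L$. Then $\|A\xi\|=\|\xi\|$ for all $\xi\in E\otimes_LL'$.
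\end{lemma}

\begin{proof}
Vectors $\xi_i$ of norm $1$ with linearly independent reductions satisfy $\|\sum c_i\xi_i\|=\max|c_i|$ over every valued extension. Gaussian elimination, pivoting on an entry of largest absolute value, gives such a basis $\xi_1,\dots,\xi_k$ of $E$. The reductions of the entries of $A$ are algebraically independent over the residue field of $L$. Since $k\leq n$, the vectors $A\xi_i$ also have linearly independent reductions.
\end{proof}

\subsection{Neighborhood retractions}
We use the following form of the inverse function theorem.

\begin{theorem}[{\cite[Proposition 3.3.11 and Theorem 3.4.1]{Ber93}}]\label{inverse}
Let $\phi:V\to V'$ be an \'etale morphism of $K$-schemes of finite type, and let $x\in V^{an}$. If $\phi^{an}$ induces an isomorphism between the completed residue fields of $\phi^{an}(x)$ and $x$, then it maps an open neighborhood of $x$ isomorphically onto an open neighborhood of $\phi^{an}(x)$.
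\end{theorem}

\noindent The next proof follows that of the tubular neighborhood theorem in differential topology, with a generic complement to the tangent space in place of the orthogonal one. Local rigid-analytic tubular neighborhoods were constructed by Kiehl \cite{Kie67}. We need a global retraction, but only a continuous one.

\begin{lemma}\label{retract}
If $Z\subset\PP^N$ is a smooth connected closed subscheme, then $Z^{an}$ is a retract of an open neighborhood in $(\PP^N)^{an}$.
\end{lemma}

\begin{proof}
Let $c$ be the codimension of $Z$, and let $G$ be the affine space of $c$-tuples $h=(h_1,\dots,h_c)$ of square matrices of size $N+1$. Let $\gamma_1:(\PP^N)^{an}\to(\PP^N\times G)^{an}$ be the map $\gamma$ with all radii equal to $1$. The formula
\[
\phi(z,h,u)=\Big(z+\sum_{i=1}^c u_ih_iz,\ h\Big)
\]
defines a morphism to $\PP^N\times G$ from a Zariski neighborhood of $\{u=0\}$ in $Z\times G\times\Aff^c$. Its source and target are smooth of the same dimension. Its differential at $(z,h,0)$ is invertible exactly when $h_1z,\dots,h_cz$ span the normal space of $Z$ at $z$. For fixed $z$, this is the non-vanishing of a non-zero polynomial in $h$. So the compact set $C=\gamma_1(Z^{an})\times\{0\}$ lies over the \'etale locus of $\phi$.

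The restriction of $\phi$ to $\{u=0\}$ is a closed immersion. Hence $\phi^{an}$ is injective on $C$ and preserves completed residue fields there. By Theorem \ref{inverse}, it is a local homeomorphism on an open set $O\supset C$. The pairs of distinct points of $O$ with the same image form a closed subset of $O\times O$, because $\phi^{an}|_O$ is locally injective and its target is Hausdorff. This subset misses $C\times C$. By compactness it misses $\Omega\times\Omega$ for some open $\Omega$ with $C\subset\Omega\subset O$. Thus $\phi^{an}$ maps $\Omega$ homeomorphically onto an open set $\Omega'$ containing $\gamma_1(Z^{an})$, and
\[
\pr_Z^{an}\circ(\phi^{an}|_\Omega)^{-1}\circ\gamma_1:\ \gamma_1^{-1}(\Omega')\longrightarrow Z^{an}
\]
is the required retraction.
\end{proof}

\subsection{The homotopy inverse}
We can now carry out the perturbation described in the introduction.

\begin{theoremB}
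Let $\mathcal{F}$ be a coherent sheaf on a projective $K$-scheme $V$, and suppose that $Z=\PP(\mathcal{F})$ is connected and smooth over $K$. Let $f:Z\to Y$ be the projection onto its image $Y\subset V$. Then $f^{an}:Z^{an}\to Y^{an}$ is a homotopy equivalence.
\end{theoremB}

\begin{proof}
Pushing $\mathcal{F}$ forward along a closed immersion, or twisting it, does not change $f$. We may thus assume that $V=\PP^m$ and that $\mathcal{F}$ is the cokernel of a map $\mathcal{O}(-e)^q\to\mathcal{O}^{n+1}$ with $n\geq1$. Then
\[
Z=\{(y,v)\in\PP^m\times\PP^n: M(y)v=0\}
\]
for a $q\times(n+1)$ matrix $M$ of forms of degree $e$, and $Y$ is the locus where $M(y)$ has rank at most $n$. The function
\[
\delta(y,v)=\frac{\|M(y)v\|}{\|y\|^e\,\|v\|}
\]
is continuous on the compact space $(\PP^m\times\PP^n)^{an}$, and its zero set is $Z^{an}$. Every neighborhood of $Z^{an}$ therefore contains a set $U=\{\delta\leq\varepsilon\}$ with $\varepsilon>0$. By Lemma \ref{retract} and the Segre embedding, we can fix $\varepsilon$ so that there is a retraction $\rho:U\to Z^{an}$.

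\smallskip
\noindent\emph{Step 1: an approximate section.}
Let $(y,t)\in Y^{an}\times(0,\varepsilon]$, and represent $y$ over a field $L$ by a vector of norm $1$. Take matrices $A$ of size $n\times q$ and $B$ of size $n\times(n+1)$ whose entries are jointly generic over $L$, of radius $1$ for $A$ and of radius $t$ for $B$. Let $w$ be the vector of signed maximal minors of
\[
AM(y)+B.
\]
These minors are non-zero polynomials in the entries of $A$ and $B$. So $w\neq0$, and $w$ spans the kernel of $AM(y)+B$. Define $\sigma(y,t)\in(\PP^m\times\PP^n)^{an}$ to be the point represented by $(y,w)$.

Multiplying $y$ by a scalar $c\in L$ with $|c|=1$ has the same effect as replacing $(A,B)$ by $(c^eA,B)$, which is again generic of the same radii. Hence $\sigma$ is well defined. On the closed set where $|y_i|=\|y\|$ we may take $y_i=1$, and then $\sigma$ is continuous by \S\ref{sec generic}. These finitely many closed sets cover $Y^{an}$, so $\sigma$ is continuous. Lemma \ref{isometry}, applied to the image of $M(y)$, gives
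\begin{equation}\label{estimate}
\|M(y)w\|=\|AM(y)w\|=\|Bw\|\leq t\|w\|.
\end{equation}
Thus $\delta(\sigma(y,t))\leq t$, and $\sigma$ takes values in $U$. We claim that
\[
\psi:Y^{an}\longrightarrow Z^{an},\qquad \psi(y)=\rho(\sigma(y,\varepsilon)),
\]
is a homotopy inverse of $f^{an}$.

\smallskip
\noindent\emph{Step 2: $f^{an}\circ\psi$ is homotopic to the identity.}
Set $H(y,t)=f^{an}(\rho(\sigma(y,t)))$ for $0<t\leq\varepsilon$, and $H(y,0)=y$. Only continuity at $t=0$ needs proof. Consider a net $(y_\nu,t_\nu)\to(y,0)$ with $t_\nu>0$. Any cluster point $z$ of $\sigma(y_\nu,t_\nu)$ lies over $y$, and $\delta(z)=0$ by \eqref{estimate}. Hence $z\in Z^{an}$ and $f^{an}(\rho(z))=y$. Since $U$ is compact, it follows that $H(y_\nu,t_\nu)\to y$.

\smallskip
\noindent\emph{Step 3: $\psi\circ f^{an}$ is homotopic to the identity.}
Represent a point of $Z^{an}$ by $(y,v)$ over $L$ with $\|y\|=1$, and take $A,B,w$ as in Step 1 with $t=\varepsilon$. For $s\in[0,1]$, let $\lambda$ and $\mu$ be linear forms in $n+1$ variables whose coefficients are jointly generic over $L(A,B)$, of radii $1-s$ and $s$ respectively. Put
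\[
u=\lambda(w)\,v+\mu(v)\,w.
\]
By \eqref{gauss}, $\|u\|=\max(1-s,s)\,\|v\|\,\|w\|$, so $u\neq0$. Since $M(y)v=0$, the estimate \eqref{estimate} gives
\[
\|M(y)u\|=s\,\|v\|\,\|M(y)w\|\leq\varepsilon\|u\|.
\]
Thus $(y,u)$ represents a point $H'((y,v),s)$ of $U$. Rescaling $v$ only rescales $u$, and rescaling $y$ is absorbed by $A$. So $H'$ is well defined, and it is continuous as in Step 1, now with the generic parameters $(A,B,\lambda,\mu)$. At $s=0$ we have $\mu=0$ and obtain $(y,v)$. At $s=1$ we have $\lambda=0$ and obtain $\sigma(y,\varepsilon)$. Hence $\rho\circ H'$ is a homotopy from the identity to $\psi\circ f^{an}$.
\end{proof}

\section{Symmetric Products and the Skeleton}\label{sec skeleton}

From now on $K$ is algebraically closed, and hence so is its residue field. Let $R$ be the valuation ring of $K$.

\subsection{Berkovich's retraction}
For non-zero $a\in R$, put $\mathfrak{T}_a=\Spf R\{x,y\}/(xy-a)$. Let $\mathfrak{Y}$ be a proper formal $R$-scheme covered by open sets that admit \'etale morphisms, called \textbf{charts}, to products
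\[
\mathfrak{T}_{a_1}\times\cdots\times\mathfrak{T}_{a_e}\times(\mathfrak{T}_1)^m,\qquad 0<|a_i|<1.
\]
Such a formal scheme is non-degenerate and strictly polystable in the sense of \cite{Ber99}. Its \textbf{strata} are the irreducible components of the normal locus of its special fiber, those of the normal locus of the complement, and so on. We call a chart \textbf{adapted} to a stratum $E$ if it contains the generic point of $E$ and the coordinates $x_i,y_i$ of the first $e$ factors all vanish at that point. We use the following general theorem; see also the summary in \cite[\S2]{Vil19}.

\begin{theorem}[{\cite[Theorems 5.2 and 5.4]{Ber99}}]\label{berkovich}
The generic fiber $\mathfrak{Y}_\eta$ has a strong deformation retraction onto a closed subset $\Delta(\mathfrak{Y})$, with the following properties.
\begin{enumerate}
\item The deformation retraction commutes with all $R$-automorphisms of $\mathfrak{Y}$.
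\item For a stratum $E$, let $\Delta_E$ be the set of points of $\Delta(\mathfrak{Y})$ that reduce to the generic point of $E$. These sets partition $\Delta(\mathfrak{Y})$. In a chart adapted to $E$, the map $(|x_1|,\dots,|x_e|)$ is a bijection from $\Delta_E$ to the product of open intervals $\prod_{i=1}^e(|a_i|,1)$.
\end{enumerate}
\end{theorem}

By semistable reduction, $X$ has a strictly semistable formal model $\mathfrak{X}$, to which the theorem applies. We recall the standard description of this case \cite{BPR13}. The \textbf{skeleton} $\Gamma=\Delta(\mathfrak{X})$ is the dual graph of the special fiber, a finite connected graph. A stratum $E$ is either a node or a component with its nodes removed, and $\Delta_E$ is the corresponding open edge or vertex. The retraction $\tau:X^{an}\to\Gamma$ sends the points that reduce into $E$ to $\Delta_E$. When $E$ is a node, it preserves the value of $|x|$ at these points.

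\subsection{Passing to the quotient}
The following is the form of Shen's comparison \cite[\S6]{She16} that we need.

\begin{proposition}\label{skeleton}
For $n\geq1$ there is a homotopy equivalence $\tau_n:\Sym^n(X)^{an}\to\Sym^n(\Gamma)$ such that
\[
\tau_n(P_1+\cdots+P_n)=\tau(P_1)+\cdots+\tau(P_n)
\]
for every valued extension $L$ of $K$ and all $P_1,\dots,P_n\in X(L)$.
\end{proposition}

\begin{proof}
Let $z\in\Sym^n(X)^{an}$, and let $L$ be an algebraic closure of its completed residue field. Since $X^n\to\Sym^n(X)$ is finite, the points of $(X^n)^{an}$ above $z$ are represented by the lifts of $z$ to $X^n(L)$. These lifts form one $S_n$-orbit. So $(X^n)^{an}/S_n\to\Sym^n(X)^{an}$ is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism. We define $\tau_n$ as the quotient by $S_n$ of the continuous equivariant map
\[
\theta=(\tau\circ\pr_1^{an},\dots,\tau\circ\pr_n^{an}):(X^n)^{an}\longrightarrow\Gamma^n.
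\]

Apply Theorem \ref{berkovich} to $\mathfrak{X}^n$, whose generic fiber is $(X^n)^{an}$. As the residue field is algebraically closed, the strata of $\mathfrak{X}^n$ are the products $E=E_1\times\cdots\times E_n$ of strata of $\mathfrak{X}$. A product of charts adapted to the $E_i$ is adapted to $E$. The map $\theta$ sends $\Delta_E$ to $\prod_i\Delta_{E_i}$, and in the coordinates of (2) it is the identity. Hence $\theta$ restricts to a bijection $\Delta(\mathfrak{X}^n)\to\Gamma^n$, which is a homeomorphism by compactness. By (1), $\Delta(\mathfrak{X}^n)/S_n$ is a deformation retract of $(X^n)^{an}/S_n$. Since $\tau_n$ maps this deformation retract homeomorphically onto $\Sym^n(\Gamma)$, it is a homotopy equivalence.
\end{proof}

\section{Lefschetz for Analytic Jacobians}\label{sec final}

\subsection{The Abel-Jacobi map}\label{sec abel}
We recall two classical algebraic facts, valid for all $n\geq1$ and in every characteristic. First, $\Sym^n(X)$ is a smooth connected projective variety, and it represents the functor of relative effective divisors of degree $n$ on $X$ \cite[\S3]{Mil86}. Second, there are a coherent sheaf $\mathcal{F}_n$ on $J$ and an isomorphism
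\[
\Sym^n(X)\cong\PP(\mathcal{F}_n)
\]
that identifies $\alpha_n$ with the projection to $J$. This is Grothendieck's description of the complete linear systems of a family of line bundles \cite[Theorem 3.13]{Kle05}, applied to a Poincar\'e bundle of degree $n$ on $X\times J$; see also \cite{Sch63}.

Theorem \ref{linear} therefore shows that $\alpha_n^{an}:\Sym^n(X)^{an}\to W_n^{an}$ is a homotopy equivalence for every $n\geq1$.

\subsection{Proof of the main theorem}
It remains to compare the degrees $d$ and $g$.

\begin{theoremA}
If $1\leq d\leq g-1$, then $(J^{an},W_d^{an})$ is $d$-connected.
\end{theoremA}

\begin{proof}
By Riemann-Roch, $W_g=J$. With $p=\tau(P)$, we have a commutative diagram
\[
\begin{tikzcd}[column sep=large]
W_d^{an}\arrow[d,hook] &
\Sym^d(X)^{an}\arrow[l,"\alpha_d^{an}"']\arrow[r,"\tau_d"]\arrow[d,"+(g-d)P"] &
\Sym^d(\Gamma)\arrow[d,"+(g-d)p"]\\
J^{an} &
\Sym^g(X)^{an}\arrow[l,"\alpha_g^{an}"']\arrow[r,"\tau_g"] &
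\Sym^g(\Gamma).
\end{tikzcd}
\]
The horizontal maps are homotopy equivalences, by \S\ref{sec abel} and Proposition \ref{skeleton}. In particular, all six spaces are path-connected. By Proposition \ref{graph}, the right vertical map is bijective on $\pi_i$ for $i<d$ and surjective on $\pi_d$. The same then holds for the inclusion $W_d^{an}\hookrightarrow J^{an}$, and the exact sequence of the pair gives $\pi_i(J^{an},W_d^{an})=0$ for $i\leq d$.
\end{proof}

\begin{thebibliography}{HMY12}

\bibitem[BPR13]{BPR13} M. Baker, S. Payne and J. Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. 605 (2013).

\bibitem[BR15]{BR15} M. Baker and J. Rabinoff, \emph{The skeleton of the Jacobian, the Jacobian of the skeleton, and lifting meromorphic functions from tropical to algebraic curves}, Int. Math. Res. Not. (2015).

\bibitem[Ber90]{Ber90} V. G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

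\bibitem[Ber93]{Ber93} V. G. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993).

\bibitem[Ber99]{Ber99} V. G. Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible}, Invent. Math. 137 (1999).

\bibitem[BU18]{BU18} M. Brandt and M. Ulirsch, \emph{Symmetric powers of algebraic and tropical curves: a non-Archimedean perspective}, arXiv:1812.08740.

\bibitem[BF14]{BF14} M. Brown and T. Foster, \emph{Rational connectivity and analytic contractibility}, arXiv:1406.7312.

\bibitem[HMY12]{HMY12} C. Haase, G. Musiker and J. Yu, \emph{Linear systems on tropical curves}, Math. Z. 270 (2012).

\bibitem[HL16]{HL16} E. Hrushovski and F. Loeser, \emph{Non-Archimedean tame topology and stably dominated types}, Ann. of Math. Stud. 192, Princeton Univ. Press, 2016.

\bibitem[HLP14]{HLP14} E. Hrushovski, F. Loeser and B. Poonen, \emph{Berkovich spaces embed in Euclidean spaces}, Enseign. Math. 60 (2014).

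\bibitem[KS06]{KS06} S. Kallel and P. Salvatore, \emph{Symmetric products of two dimensional complexes}, Contemp. Math. 407 (2006).

\bibitem[Kie67]{Kie67} R. Kiehl, \emph{Die de Rham Kohomologie algebraischer Mannigfaltigkeiten \"uber einem bewerteten K\"orper}, Publ. Math. IH\'ES 33 (1967).

\bibitem[Kle05]{Kle05} S. L. Kleiman, \emph{The Picard scheme}, in Fundamental algebraic geometry, Math. Surveys Monogr. 123, Amer. Math. Soc., 2005. Numbering as in arXiv:math/0504020.

\bibitem[MZ08]{MZ08} G. Mikhalkin and I. Zharkov, \emph{Tropical curves, their Jacobians and theta functions}, Contemp. Math. 465 (2008).

\bibitem[Mil86]{Mil86} J. S. Milne, \emph{Jacobian varieties}, in Arithmetic geometry, Springer, 1986.

\bibitem[Ong03]{Ong03} B. W. Ong, \emph{The homotopy type of the symmetric products of bouquets of circles}, Internat. J. Math. 14 (2003).

\bibitem[Pay15]{Pay15} S. Payne, \emph{Topology of nonarchimedean analytic spaces and relations to complex algebraic geometry}, Bull. Amer. Math. Soc. 52 (2015).

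\bibitem[Sch63]{Sch63} R. L. E. Schwarzenberger, \emph{Jacobians and symmetric products}, Illinois J. Math. 7 (1963).

\bibitem[She16]{She16} T. Shen, \emph{A Lefschetz hyperplane theorem for non-Archimedean Jacobians}, arXiv:1610.02417.

\bibitem[Sma57]{Sma57} S. Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. 8 (1957).

\bibitem[Vil19]{Vil19} C. Vilsmeier, \emph{A comparison of the real and non-archimedean Monge-Amp\`ere operator}, arXiv:1912.06220.

\end{thebibliography}

\end{document}
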